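\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\toP}{\xrightarrow{\mathbf{P}}}
\newcommand{\tod}{\xrightarrow{d}}

\begin{document}

\title[Short proofs for large degrees]{Short Proofs of the Limit Theorems for Large Degrees in Scale-Free Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharjee and Schulte showed, for a general class of random graphs with regularly varying vertex weights, that the rescaled degrees converge to a Poisson process and that the Hill estimator computed from the degrees is consistent. We give short proofs of both results under the original assumptions. They follow from one $L^1$ estimate, which holds because a suitable power of the degree differs from the matching power of the weight by an error with bounded moments. The argument also applies, with no coupling, to the Chung--Lu model for every tail exponent greater than one.
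\end{abstract}

\maketitle

\section{Introduction}

This paper is about two limit theorems of Bhattacharjee and Schulte \cite{BS22} for the large degrees of scale-free inhomogeneous random graphs. We show that both are quick consequences of a single elementary estimate.

In the graphs under consideration, every vertex $x$ carries a weight $W_x$. The weights are independent and identically distributed (i.i.d.) with a regularly varying tail, and the degree of a heavy vertex $x$ is close to a multiple of $W_x^p$ for some $p>0$. Scale-free percolation and the Norros--Reittu graph are typical examples. The first theorem of \cite{BS22} says that the rescaled degrees in a growing window converge to a Poisson process, so that their maximum has a Fr\'echet limit. The second says that the Hill estimator \cite{Hill75} recovers the tail exponent from the degrees. For i.i.d.\ samples such statements are classical (see \cite{Mason82,Re87,Re07}), but degrees are dependent.

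The proofs in \cite{BS22} rest on eight auxiliary results. One first counts the vertices whose degree and transformed weight fall on opposite sides of a high threshold, treating several ranges of the weight separately. This gives the convergence of the point process and of the tail empirical measure. The Hill estimator integrates an unbounded function against the latter, so it requires a further truncation argument, for which one first shows that the typical degree has a regularly varying tail. Cirkovic, Wang and Cline \cite{CWC24a} also go through the tail empirical measure in their study of multilayer graphs. They extend the consistency result for the Chung--Lu model from tail exponents $\beta>2$ to $\beta>1$, under a restriction on the number of order statistics used. In \cite{CWC24b} they obtain asymptotic normality for the Norros--Reittu and Chung--Lu models by matching the ranks of degrees and weights, under further conditions on the weights and on the number of order statistics.

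We keep the basic idea of \cite{BS22}, which is to compare degrees with weights, but we carry out the comparison on a different scale. Once the degree is raised to a suitable power $s\le 1/2$, the error has conditional moments that are bounded regardless of the weight. The logarithm turns this power into a constant factor. It follows in a few lines that the logarithmic excesses of degrees and of weights over a high level are close in $L^1$ (Lemma~\ref{lem:key}). The Poisson limit is then read off from the Laplace functional. For the Hill estimator, the sum of the logarithmic excesses determines both the random threshold and the value of the estimator, so a law of large numbers for this sum is all that is needed. We use neither the tail empirical measure, nor a truncation of the estimator, nor the tail of the typical degree, and we do not assume the i.i.d.\ versions of the two theorems.

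The separate devices are not new. For $s=1/2$ the power transformation is the variance-stabilising transformation of Poisson counts, see \cite{Anscombe48}. Studying the Hill estimator through logarithmic excesses over deterministic levels is the approach of Hsing \cite{Hsing91}; see also \cite{Stupfler19,DHS26}. The description of a quantile as a minimiser that we use is the one in \cite{RU00}, and the passage from convex random functions to their minimisers is standard, see \cite{HP93}.

Section~\ref{sec:main} contains the setting and the statements. The two general theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:app} we treat the five models considered in \cite{BS22}.

\subsection*{Notation}
We put $[n]=\{1,\dots,n\}$, $z_+=\max\{z,0\}$ and $\log_+z=\log\max\{z,1\}$, and $v_d$ is the volume of the unit ball of $\R^d$. A sequence of positive integers $k_n$ is \emph{intermediate} if $k_n\to\infty$ and $k_n/n\to0$. The space $M_p((0,\infty])$ of Radon point measures on $(0,\infty]$ carries the vague topology. We write $C_c^+$ for the set of continuous functions $f\colon[0,\infty]\to[0,\infty)$ that vanish near zero, and $\mu(f)=\int f\,d\mu$. The letter $K$ denotes finite constants that do not depend on $n$ and may change from line to line.

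\section{Main results}\label{sec:main}

We work in the framework of \cite{BS22}. For $n\in\N$, let $G_n$ be a random graph whose vertex set $V_n$ is a finite or countable, possibly random, subset of a space $S$. Given $V_n$, the weights $(W_x)_{x\in V_n}$ are i.i.d.\ and non-negative with distribution function $F$. The degree of $x$ in $G_n$ is $D_{n,x}$, where every edge at $x$, including a loop, is counted once. In the following examples, edges are drawn independently given the vertices and the weights.

\smallskip
\noindent\textbf{I. Scale-free percolation \cite{DHH13}.} Here $V_n=\Z^d$, and $x\ne y$ are joined with probability $1-\exp(-\lambda W_xW_y/|x-y|^\alpha)$, where $\alpha,\lambda>0$.

\smallskip
\noindent\textbf{II. Ultra-small geometric networks \cite{Y06}.} Here $V_n=\Z^d$ and $1-F(w)=w^{-\beta}$ for $w\ge1$, and $x\neq y$ are joined if and only if $\min\{W_x,W_y\}\ge|x-y|$.

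\smallskip
\noindent\textbf{III. Continuum scale-free percolation \cite{DW19}.} This is model \textbf{I} with $\Z^d$ replaced by a Poisson process of unit intensity on $\R^d$.

\smallskip
\noindent\textbf{IV. Norros--Reittu model \cite{NR06}.} Here $V_n=[n]$, and for $x\le y$ the number of edges between $x$ and $y$ is Poisson with mean $W_xW_y/L_n$, where $L_n=\sum_{z\in[n]}W_z$ and $0/0=0$.

\smallskip
\noindent\textbf{V. Chung--Lu model \cite{CL02}.} Here $V_n=[n]$, and $x\le y$ are joined by a single edge with probability $\min\{W_xW_y/L_n,1\}$.

\smallskip
The general results are proved under the following assumptions from \cite{BS22}, in which $\E_W$ is conditional expectation given $W$.
\begin{enumerate}
\item[(A1)] The tail $1-F$ is regularly varying with index $-\beta<0$, that is, $(1-F(at))/(1-F(t))\to a^{-\beta}$ as $t\to\infty$ for every $a>0$.
\item[(A2)] For every $n$ there is a pair $(D_n,W)$, the typical degree and weight, such that $W$ has distribution function $F$ and
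\[
\E\sum_{x\in V_n\cap B}\ind{(D_{n,x},W_x)\in A}=\E|V_n\cap B|\,\Prob{(D_n,W)\in A}
\]
whenever $A\subseteq[0,\infty)^2$ is measurable and $\E|V_n\cap B|<\infty$.
\item[(A3)] There are $p,C>0$, $\varrho\in(0,1]$ and positive numbers $\xi_n\to\xi\in(0,\infty)$ such that, for all $n$, almost surely
\[
|\E_WD_n-\xi_nW^p|\le C\max\{1,W^{p(1-\varrho)}\}.
\]
\item[(A4)] For every $m\in\N$ there are $a_m,C_m\geq 0$ such that, for all $n$, almost surely
\[
\E_W|D_n-\E_WD_n|^m\le a_mW^{mp/2}+C_m.
\]
\end{enumerate}
We observe the vertices in $\Delta_n=V_n\cap S_n$, where the deterministic windows $S_n$ satisfy
\begin{equation}\label{eq:window}
\E|\Delta_n|/n\to1\quad\text{and}\quad|\Delta_n|/n\toP1\quad\text{as }n\to\infty.
\end{equation}
Put $\gamma=\beta/p$, and let $\nu_\gamma$ be the measure on $(0,\infty]$ with $\nu_\gamma((a,\infty])=a^{-\gamma}$ for $a>0$. The scaling is given by
\[
q(t)=\inf\{u\ge0:\Prob{W^p\le u}\ge1-1/t\},\qquad t\ge1,
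\]
which tends to infinity with $t$. For $n$ so large that $q(n)>0$, let
\[
\mathcal{D}_n=\sum_{x\in\Delta_n}\delta_{D_{n,x}/(\xi_nq(n))},
\]
restricted to $(0,\infty]$. The next two theorems are \cite[Theorems 2.1 and 2.2]{BS22}.

\begin{theorem}\label{thm:poisson}
Under (A1)--(A4), the point processes $\mathcal{D}_n$ converge in distribution in $M_p((0,\infty])$ to a Poisson process $\eta_\gamma$ with intensity measure $\nu_\gamma$. In particular, the maximum degree has a Fr\'echet limit:
\[
\lim_{n\to\infty}\mathbf{P}\Big\{\max_{x\in\Delta_n}D_{n,x}\le z\,\xi_nq(n)\Big\}=\exp(-z^{-\gamma}),\qquad z>0.
\]
\end{theorem}

Let $D_{(1)}(n)\ge D_{(2)}(n)\ge\cdots$ be the degrees of the vertices of $\Delta_n$ in decreasing order, with $D_{(i)}(n)=0$ for $i>|\Delta_n|$. The Hill estimator is
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}(n)}{D_{(k+1)}(n)}
\]
if $D_{(k+1)}(n)>0$, and may be given any value otherwise.

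\begin{theorem}\label{thm:hill}
Under (A1)--(A4), $H_{k_n,n}\toP1/\gamma$ as $n\to\infty$ for every intermediate sequence $(k_n)_{n\in\N}$.
\end{theorem}

The last result is \cite[Theorem 2.3]{BS22}, except that part (d) is stated there for $\beta>2$. In contrast to \cite{CWC24a}, part (d) allows every intermediate sequence.

\begin{theorem}\label{thm:models}
Suppose that (A1) holds. Take $S_n=[0,n^{1/d}]^d$ in models \textbf{I}--\textbf{III} and $S_n=[n]$ in models \textbf{IV} and \textbf{V}. Then the limits in Theorems~\ref{thm:poisson} and~\ref{thm:hill} are valid, with $\gamma=\beta/p$, in the following cases:
\begin{enumerate}
\item[(a)] models \textbf{I} and \textbf{III} with $d<\min\{\alpha,\alpha\beta\}$, where $p=d/\alpha$ and $\xi_n=\lambda^{d/\alpha}v_d\,\Gamma(1-d/\alpha)\,\E W^{d/\alpha}$;
\item[(b)] model \textbf{II} with $\beta<d$, where $p=d-\beta$ and $\xi_n=dv_d/(d-\beta)$;
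\item[(c)] model \textbf{IV}, where $p=\xi_n=1$;
\item[(d)] model \textbf{V} with $\beta>1$, where $p=\xi_n=1$.
\end{enumerate}
\end{theorem}

\section{Proofs of Theorems~\ref{thm:poisson} and~\ref{thm:hill}}\label{sec:proofs}

\subsection{The tail of the weights}
By (A1), the tail of $W^p$ is regularly varying with index $-\gamma$. We need two textbook facts about such tails. First, for $a>0$ and $f\in C_c^+$, as $t\to\infty$,
\begin{equation}\label{eq:rv}
t\,\Prob{W^p>aq(t)}\to a^{-\gamma}\quad\text{and}\quad t\,\E f(W^p/q(t))\to\nu_\gamma(f),
\end{equation}
see \cite[Theorem 3.6 and Remark 3.3]{Re07}. Second, by Potter's bounds \cite[Theorem 1.5.6]{BGT87}, for every $\eps>0$ there is $u_0$ such that
\begin{equation}\label{eq:potter}
\tfrac12z^{-\gamma-\eps}\le\frac{\Prob{W^p>zu}}{\Prob{W^p>u}}\le2z^{-\gamma+\eps},\qquad z\ge1,\ u\ge u_0.
\end{equation}

\subsection{Comparing degrees and weights}
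Put $s=\min\{1/2,\varrho\}$ and fix an integer $m>\max\{1,\gamma/s\}$. Since $\inf_n\xi_n>0$, assumptions (A3) and (A4) give
\begin{equation}\label{eq:moment}
\E_W|D_n/\xi_n-W^p|^m\le K\max\{1,W^p\}^{m(1-s)}.
\end{equation}
The following lemma is the only place where we estimate the degrees.

\begin{lemma}\label{lem:key}
Let $a>0$, let $t_n$ be positive integers with $t_n/n\to0$, and put $u_n=aq(n/t_n)$. Then
\[
\lim_{n\to\infty}\frac1{t_n}\,\E\sum_{x\in\Delta_n}\Big|\log_+\frac{D_{n,x}}{\xi_nu_n}-\log_+\frac{W_x^p}{u_n}\Big|=0.
\]
\end{lemma}

\begin{proof}
Write $Z=D_n/\xi_n$, $Y=W^p$ and $R=|Z^s-Y^s|$. If $Y\ge1$, then $R\le Y^{s-1}|Z-Y|$, because $|r^s-1|\le|r-1|$ for $r\ge0$. If $Y<1$, we use $R\le|Z-Y|^s\le1+|Z-Y|$. In both cases \eqref{eq:moment} yields
\begin{equation}\label{eq:R}
\E_WR^m\le K,\quad\text{and hence}\quad\E_WR\le K.
\end{equation}

Let $u=u_n$ and $\Lambda=|\log_+(Z/u)-\log_+(Y/u)|$. Since $s\log_+z=\log_+(z^s)$ and $\log_+$ is $1$-Lipschitz, we have $\Lambda\le R/(su^s)$. Moreover, $\Lambda=0$ if both $Y^s$ and $R$ are at most $u^s/2$, for then $Y,Z\le u$. Therefore
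\[
\Lambda\le\frac{R}{su^s}\Big(\ind{Y^s>u^s/2}+(2R/u^s)^{m-1}\Big).
\]
Conditioning on $W$ and applying \eqref{eq:R}, we get
\[
\E\Lambda\le Ku^{-s}\,\Prob{Y>2^{-1/s}u}+Ku^{-ms}.
\]
As $n\to\infty$, both terms are $o(\Prob{Y>u})$: the first by regular variation, and the second by $ms>\gamma$ and the lower bound in \eqref{eq:potter}. Thus $\E\Lambda=o(t_n/n)$ by \eqref{eq:rv}. By (A2), the expectation in the lemma equals $\E|\Delta_n|\,\E\Lambda$, which is $o(t_n)$ by \eqref{eq:window}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}
By the Laplace functional criterion \cite[Propositions 3.6 and 3.19]{Re87}, $\mathcal{D}_n\tod\eta_\gamma$ holds if and only if
\begin{equation}\label{eq:laplace}
\E e^{-\mathcal{D}_n(f)}\to\exp\big(-\nu_\gamma(1-e^{-f})\big)\quad\text{for all }f\in C_c^+.
\end{equation}
Fix $f\in C_c^+$ and let $\mathcal{E}_n=\sum_{x\in\Delta_n}\delta_{W_x^p/q(n)}$. The weights are i.i.d.\ given $\Delta_n$, so \eqref{eq:rv}, \eqref{eq:window} and bounded convergence give
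\[
\E e^{-\mathcal{E}_n(f)}=\E\Big[\Big(1-\E\big[1-e^{-f(W^p/q(n))}\big]\Big)^{|\Delta_n|}\Big]\to\exp\big(-\nu_\gamma(1-e^{-f})\big).
\]
To prove \eqref{eq:laplace}, it thus suffices to show that $\E|\mathcal{D}_n(f)-\mathcal{E}_n(f)|\to0$.

Choose $a>0$ such that $f=0$ on $[0,ea]$. Then $f(z)=g(\log_+(z/a))$, where $g(v)=f(ae^v)$ is uniformly continuous on $[0,\infty)$ and vanishes on $[0,1]$. Given $\eps>0$, take $\delta\in(0,1)$ such that $|g(v)-g(v')|\le\eps$ whenever $|v-v'|\le\delta$. For all $y,z\ge0$,
\[
|f(z)-f(y)|\le\eps\,\ind{y>a}+\frac{\|f\|_\infty}{\delta}\Big|\log_+\frac za-\log_+\frac ya\Big|.
\]
Indeed, this is clear if the two logarithms differ by more than $\delta$. Otherwise the left-hand side is at most $\eps$, and it is zero if in addition $y\le a$. Summing over $\Delta_n$ and using \eqref{eq:rv}, \eqref{eq:window} and Lemma~\ref{lem:key} with $t_n=1$, we find
\[
\limsup_{n\to\infty}\E|\mathcal{D}_n(f)-\mathcal{E}_n(f)|\le\eps a^{-\gamma}.
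\]
Letting $\eps\to0$ proves \eqref{eq:laplace}. Finally, for $z>0$ the set $(z,\infty]$ is relatively compact and has a $\nu_\gamma$-null boundary. Hence $\Prob{\mathcal{D}_n((z,\infty])=0}\to\exp(-z^{-\gamma})$, which is the statement about the maximum. \qed

\subsection{Proof of Theorem~\ref{thm:hill}}
Put $b_n=q(n/k_n)$ and, for $v\in\R$,
\[
\Phi_n(v)=\frac1{k_n}\sum_{x\in\Delta_n}\log_+\frac{D_{n,x}}{\xi_ne^vb_n},\qquad
\Psi_n(v)=\frac1{k_n}\sum_{x\in\Delta_n}\log_+\frac{W_x^p}{e^vb_n}.
\]
For $j\in\{1,2\}$, \eqref{eq:rv} and dominated convergence, which is justified by the upper bound in \eqref{eq:potter}, give
\[
\frac n{k_n}\E\Big(\log_+\frac{W^p}{e^vb_n}\Big)^j
=\int_0^\infty jr^{j-1}\frac n{k_n}\Prob{W^p>e^{v+r}b_n}\,dr\to\frac{j!\,e^{-\gamma v}}{\gamma^j}.
\]
So, given $\Delta_n$, the variable $\Psi_n(v)$ has mean $(e^{-\gamma v}/\gamma+o(1))|\Delta_n|/n$ and variance at most $K|\Delta_n|/(nk_n)$. By \eqref{eq:window} and Chebyshev's inequality, $\Psi_n(v)\toP e^{-\gamma v}/\gamma$. Lemma~\ref{lem:key} with $t_n=k_n$ and $a=e^v$ shows that $\E|\Phi_n(v)-\Psi_n(v)|\to0$, whence
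\begin{equation}\label{eq:lln}
\Phi_n(v)\toP e^{-\gamma v}/\gamma\quad\text{for every }v\in\R.
\end{equation}

Let $\theta_n=\log\big(D_{(k_n+1)}(n)/(\xi_nb_n)\big)\in[-\infty,\infty)$. The function $h_n(v)=v+\Phi_n(v)$ is continuous and piecewise linear, with right derivative
\[
1-k_n^{-1}\,\big|\{x\in\Delta_n:D_{n,x}>\xi_ne^vb_n\}\big|.
\]
It is therefore decreasing to the left of $\theta_n$ and non-decreasing to the right of $\theta_n$. Its limit $v+e^{-\gamma v}/\gamma$ has a unique minimum at $v=0$. Thus, for any $\eps>0$, \eqref{eq:lln} implies that $h_n(0)<\min\{h_n(-\eps),h_n(\eps)\}$ with probability tending to one. On this event we must have $|\theta_n|<\eps$. In particular $D_{(k_n+1)}(n)>0$, and $H_{k_n,n}=\Phi_n(\theta_n)$ by definition. Since $\Phi_n$ is non-increasing,
\[
\Phi_n(\eps)\le H_{k_n,n}\le\Phi_n(-\eps).
\]
By \eqref{eq:lln}, the two bounds converge in probability to $e^{-\gamma\eps}/\gamma$ and $e^{\gamma\eps}/\gamma$. Letting $\eps\to0$ finishes the proof. \qed

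\begin{remark}\label{rem:general}
The graph played no role in this section. Under (A1) and \eqref{eq:window}, both theorems hold for arbitrary non-negative random variables $D_{n,x}$ that satisfy (A2) and \eqref{eq:moment} for some $s\in(0,1/2]$ and a single integer $m>\max\{1,\gamma/s\}$.
\end{remark}

\section{Applications}\label{sec:app}

It remains to prove Theorem~\ref{thm:models}. The window condition \eqref{eq:window} is immediate in all five models. We will use the following standard bound. If $N$ is Poisson, or a sum of at most countably many independent Bernoulli variables, and $\mu=\E N<\infty$, then
\begin{equation}\label{eq:conc}
\E|N-\mu|^m\le2e\,m!\,(1+\mu)^{m/2},\qquad m\in\N.
\end{equation}
Indeed, $\E e^{t(N-\mu)}\le e^{\mu(e^t-1-t)}\le e^{\mu t^2}$ for $|t|\le1$. Taking $t=\pm(1+\mu)^{-1/2}$ gives $\E\exp(|N-\mu|/\sqrt{1+\mu})\le2e$, and \eqref{eq:conc} follows from $z^m\le m!\,e^z$ for $z\geq 0$.

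\subsection{Verifying the assumptions in models I--IV}
The mean degrees in these models are known, see \cite{DHH13,Y06,DW19,NR06}. We include a short computation to keep the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:models} (a)--(c)]
Assumption (A2) holds by symmetry in models \textbf{I}, \textbf{II} and \textbf{IV}, with the origin or the vertex $1$ as the typical vertex. In model \textbf{III} it holds by the Mecke formula \cite[Theorem 4.1]{LP18}, with the typical vertex added at the origin. Given $W$, the degree $D_n$ is a sum of independent Bernoulli variables in models \textbf{I} and \textbf{II}. It is Poisson in model \textbf{III}, by independent thinning, and Poisson with mean $W$ in model \textbf{IV}. Hence (A4) follows from (A3) and \eqref{eq:conc}, and (A3) is trivial in model \textbf{IV}.

To check (A3) in the spatial models, let $W'$ be a copy of $W$ and $\tau$ a standard exponential variable, with $W,W',\tau$ independent. Put $Q=(\lambda WW'/\tau)^{1/\alpha}$ in models \textbf{I} and \textbf{III}, and $Q=\min\{W,W'\}$ in model \textbf{II}. Given $W$, a vertex at $y\ne0$ is joined to the origin with probability $\E_W\ind{|y|\le Q}$. So $\E_WD_n$ is the conditional mean of the volume of $\{y:0<|y|\le Q\}$ in model \textbf{III}, and of the number of lattice points in this set in models \textbf{I} and \textbf{II}. That number differs from the volume $v_dQ^d$ by at most $K(1+Q^{d-1})$. In all three models, Jensen's inequality therefore gives
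\[
|\E_WD_n-v_d\E_WQ^d|\le K\big(1+(\E_WQ^d)^{1-1/d}\big).
\]
In case (a), $\E\tau^{-d/\alpha}=\Gamma(1-d/\alpha)$ and $\E W^{d/\alpha}$ are finite, and $v_d\E_WQ^d=\xi_nW^p$. In case (b),
\[
v_d\E_WQ^d=v_d+dv_d\int_1^Wr^{d-1-\beta}\,dr=\xi_nW^p-\frac{\beta v_d}{d-\beta}.
\]
Thus (A3) holds with $\varrho=1/d$, and Theorems~\ref{thm:poisson} and~\ref{thm:hill} apply.
\end{proof}

\subsection{A direct argument for model V}
In the Chung--Lu model $D_n\le n$, so (A3) fails. This is overcome in \cite{BS22} by coupling three random graphs. By Remark~\ref{rem:general}, it is enough to change the degrees on an event of vanishing probability.

\begin{proof}[Proof of Theorem~\ref{thm:models} (d)]
Fix $1<r<\min\{\beta,2\}$, so that $\E W^r<\infty$. Put $T_n=\sum_{y\in[n]}W_y^r$ and $\kappa=2\,\E W^r/\E W$. By the law of large numbers, the event $\mathcal{A}_n=\{0<T_n\le\kappa L_n\}$ has probability tending to one. It therefore suffices to prove the assertions for the variables $D'_{n,x}$ that equal $D_{n,x}$ on $\mathcal{A}_n$ and $W_x$ on its complement. By symmetry, they satisfy (A2) with typical pair $(D'_{n,1},W_1)$.

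Given all the weights, $D_{n,1}$ is a sum of independent Bernoulli variables with mean $\mu=\sum_{y\in[n]}\min\{W_1W_y/L_n,1\}$. On $\mathcal{A}_n$, the inequalities $(z-1)_+\le z^r$ and $T_n\ge W_1^r$ give
\begin{align*}
0\le W_1-\mu=\sum_{y\in[n]}\Big(\frac{W_1W_y}{L_n}-1\Big)_+
&\le\frac{W_1^rT_n}{L_n^r}\\
&\le\kappa^rW_1^rT_n^{1-r}\le\kappa^rW_1^{1-(r-1)^2}.
\end{align*}
Let $s=\min\{1/2,(r-1)^2\}$. Together with \eqref{eq:conc}, this shows that for every $m\in\N$ there is a constant $K$ with
\[
\E\big[|D'_{n,1}-W_1|^m\,\big|\,W_1,\dots,W_n\big]\le K\max\{1,W_1\}^{m(1-s)}
\]
on $\mathcal{A}_n$. Outside $\mathcal{A}_n$ the left-hand side is zero. Averaging over $W_2,\dots,W_n$ yields \eqref{eq:moment} with $p=\xi_n=1$, and Remark~\ref{rem:general} completes the proof.
\end{proof}

\end{document}
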